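# Cross Sections for Charm Photoproduction: A Linear Mass Term between the Massive and Massless Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The inclusive cross section for photoproduction of charm quarks at large $p_\perp$ can be calculated with massive or with massless quarks. Once the mass logarithms are matched, the two results are commonly taken to agree up to terms of order $m^2/p_\perp^2$. Using the expansion by regions, we show that this holds through next-to-next-to-leading order and fails at the following order. The schemes then differ by a term of relative size $\alpha_s^3(m/p_\perp)\ln(p_\perp/m)$. It arises from the interference of direct and resolved amplitudes through a soft charm quark. We obtain its coefficient in closed form, with full colour dependence, for photon–gluon, photon–quark and photon–antiquark scattering. The term cannot be absorbed into the charm content of the photon.

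## 1. Introduction

A quasi-real photon, at HERA or in an ultraperipheral collision at the LHC, produces charm in two ways. It can enter the hard scattering directly, as in $\gamma+g\to c+\bar c$. It can also resolve into partons, one of which scatters, as in $c+g\to c+g$. In the massive scheme the charm mass $m$ is kept and charm is not a constituent of the incoming particles. In the massless scheme charm is an active flavour, and the logarithms of $p_\perp/m$ are contained in structure and fragmentation functions.

Kniehl, Krämer, Kramer and Spira [1] compared the schemes at next-to-leading order (NLO) and found the massless cross section to be about twice the massive one. They traced the difference to final-state mass logarithms, to the charm density of the photon and to higher-order resolved terms. They also stressed that the direct and resolved cross sections have meaning only in their sum.

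The differences that survive for $m/p_\perp\to0$ are now understood through perturbative matching conditions [2]. They are incorporated at NLO in the FONLL [3] and general-mass [4] calculations of photoproduction. For hadroproduction the matching has reached next-to-next-to-leading order (NNLO) [5]. The remaining difference is evaluated numerically at the available order and is usually counted as $O(m^2/p_\perp^2)$, up to logarithms, at all orders.

In this paper we determine how fast the schemes approach each other. We show that no term linear in $m$ occurs through NNLO. We then show that one does occur at the third order (N³LO), and we calculate its leading logarithm in all partonic channels. To our knowledge this term has not been identified before.

Several ideas are taken from earlier work. Odd powers of a quark mass are known in non-planar two-loop integrals [6,7]. In $gg\to HH$ they survive in the imaginary part of the amplitude [7], which is the closest precedent for our two-loop result. The use of Lorentz invariance to exclude linear terms is adapted from [8], and the treatment of soft quarks follows [9]. That two Coulomb phases can combine into a real effect is familiar from super-leading logarithms [10]. Interference between initial- and final-state gluon radiation gives a term proportional to $1/p_\perp$ in coherent energy loss in nuclei [11]. The effect found here needs no medium.

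## 2. Comparison of the Two Schemes

We consider
$$\gamma(p_1)+b(p_2)\to c(p_3)+X,\qquad b=g,\ q,\ \bar q,$$
for a point-like photon and unpolarized particles. This includes the part of the massless resolved cross section that comes from perturbative splitting of the photon. We set $s=2p_1\cdot p_2$, $t=-2p_1\cdot p_3$ and $u=-2p_2\cdot p_3$. For a single recoiling parton $p_4$ one has $p_\perp^2=tu/s$. The limit $m\to0$ is taken at fixed $p_\perp$ and rapidity, after convolution with smooth parton densities. The number of colours is $N$, and $\hat p\equiv\gamma\cdot p$.

Let $\Delta_b$ be the massive minus the massless cross section. The latter includes the perturbative matching conditions and is expanded to the same order in the same coupling, so that $\Delta_b$ contains only power corrections.

We shall find that $\Delta_b$ is of relative order $m^2/p_\perp^2$, up to logarithms, through $O(\alpha\alpha_s^3)$. At $O(\alpha\alpha_s^4)$ its leading term has two-body kinematics and reads
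$$
\boxed{\ \frac{d\Delta_b}{dt}=\frac{4\pi^2\alpha\,\alpha_s^4}{s^2}\;c_b\;\frac{m}{p_\perp}\ln\frac{p_\perp}{m}\ }\tag{1}
$$
with
$$
\begin{aligned}
c_g&=e_c^2\left[\frac{N}{4}\,\frac tu+\frac{4N^2+1}{32N}\,\frac ts\right],\\
c_q&=e_ce_q\,\frac{(N^2-1)(N^2+6)}{16N^3}\,\frac{s^2+u^2}{st},\\
c_{\bar q}&=-e_ce_q\,\frac{(N^2-1)(3N^4-10N^2+12)}{32N^3}\,\frac{s^2+u^2}{st}.
\end{aligned}\tag{2}
$$
The corrections to (1) at this order are $O(m/p_\perp)$, without a logarithm.

**Origin of odd powers.** We use the expansion by regions [12] in $4-2\epsilon$ dimensions, with the usual modes for a light massive quark in wide-angle scattering:

- hard, with virtuality $p_\perp^2$;
- hard-collinear, with virtuality $mp_\perp$;
- collinear, with virtuality $m^2$;
- soft, with all components of order $m$, together with Glauber exchange.

Gluons of still lower virtuality decouple into Wilson lines by the Ward identities. They give scaleless contributions, since they are not measured. Below, a "loop" is either a virtual momentum or an unobserved real one. Three facts restrict the search for a linear term.

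(i) By dimensional analysis, an odd power of $m$ must come with a square root of the invariants. An expanded non-hard integral is Lorentz covariant and homogeneous in each light-like $p_i$, with integer degree up to multiples of $\epsilon$. If it depends on at most two directions, it yields only integer powers of $p_i\cdot p_j$. With three directions, a factor $s^x|t|^y|u|^z$ requires only that $x+y$, $y+z$ and $z+x$ be integers. This also allows $\sqrt{stu}=sp_\perp$. An odd power therefore needs a connected non-hard integral that depends on three directions.

(ii) Long-distance interactions with unobserved outgoing jets cancel in the sum over final states. So does the outgoing Wilson line $Y$ along $p_3$, because $Y^\dagger Y=1$ [13]. The three directions must thus be $p_1$, $p_2$ and $p_3$, and the soft coupling to line 3 must be non-eikonal.

(iii) Each attachment of a soft quark to a fast line costs $(m/p_\perp)^{1/2}$ [9], while a next-to-eikonal gluon coupling costs $m/p_\perp$. At linear order there is either one open soft quark line or one such gluon coupling. All other couplings are eikonal.

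One loop is needed for the soft parton that ends on line 3, and a second to reach the remaining direction. Hence there is no linear term at leading order or at NLO. With only these two loops, the integral is scaleless unless the soft parton is a charm quark or antiquark coming from an incoming line. That line must be the photon, which otherwise has no colour to which a gluon could couple.

**The interference terms.** The photon therefore splits into a fast parton $a$ and a soft partner $k$. Parton $a$ scatters on $b$ and sends a parton $h$ along $p_3$. This resolved amplitude interferes with a direct one, which sends a different parton $j$ along $p_3$. There are two possibilities:

| target | $a$ | resolved process | direct process | $(h,j)$ |
|---|---|---|---|---|
| $q,\bar q$ | $c$ | $c\,b\to c\,b$ | $\gamma b\to g\,b$ | $(c,g)$ |
| $g$ | $\bar c$ | $\bar c\,g\to g\,\bar c$ | $\gamma g\to c\,\bar c$ | $(g,c)$ |

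In the first row the soft $\bar c$ is real, and the direct gluon splits into $c\bar c$. With vertices $ig\gamma^\mu t^A$ and $iee_f\gamma^\mu$,
$$
M_{\rm res}=ee_c\,\frac{\bar u_3H\hat p_1\hat\varepsilon_1v(k)}{2p_1\cdot k},\qquad
M_{\rm dir}=g\,\frac{\bar u_3\hat G^At^Av(k)}{2p_3\cdot k}.\tag{3}
$$
Here $\bar u_3Hu_1$ and $\varepsilon_3^*\cdot G^A$ are the two massless hard amplitudes.

In the second row the soft $c$ is virtual and turns the fast gluon into the observed quark. Its energy integral puts it on shell, giving
$$
M_{\rm res}=gee_c\int\frac{d^3k}{(2\pi)^32E_k}\,
\frac{\bar u_3\gamma^\nu t^A(\hat k+m)\hat\varepsilon_1\hat p_1K^A_\nu v_4}{(2p_1\cdot k)(2p_3\cdot k)}.\tag{4}
$$
Here $K$ is the Dirac string for $\bar cg\to g\bar c$, and $M_{\rm dir}$ is the Born amplitude.

Write $X=\sum M_{\rm res}M_{\rm dir}^*$, summed over spins and colours. For a target with $d_b$ colours,
$$
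\frac{d\Delta_b}{dt}=\frac{1}{16\pi s^2}\,\frac{2\,{\rm Re}\,X}{4d_b}.\tag{5}
$$
The photon and gluon currents are transverse, so the integrated soft propagator $\Sigma$ stands between $\hat p_1$ and $\hat p_3$. Only its chirality-conserving part survives the trace. Covariance then gives
$$
\hat p_1\Sigma\,\hat p_3=I\,\hat p_1\hat p_2\hat p_3,\tag{6}
$$
with the order reversed for (4). For a free soft quark, this part of $\Sigma$ is a combination of $\hat p_1$ and $\hat p_3$. Thus $I=0$ in any dimension, even with an additional weight depending on $p_1\cdot k$ and $p_3\cdot k$.

In general $I$ is a colour matrix on the space of $a$ and $b$. We shall need it as a function of
$$\Omega=\mathbf T_a\cdot\mathbf T_b .$$

We now replace $\Sigma$ by $I\hat p_2$. For a quark or antiquark of charge $e_b$,
$$
X=e^2g^4e_ce_b\,\frac{T_q}{t}\,{\rm Tr}\,[\Omega^2I],\tag{7}
$$
$$
\begin{aligned}
T_q&={\rm tr}[\hat p_3\gamma^\mu\hat p_1\gamma^\alpha\hat p_2\gamma^\nu]\;
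{\rm tr}\Big[\hat p_4\gamma_\mu\hat p_2\Big(\frac{\gamma_\alpha(\hat p_1+\hat p_2)\gamma_\nu}{s}+\frac{\gamma_\nu(\hat p_2-\hat p_3)\gamma_\alpha}{u}\Big)\Big]\\
&=16s^2+16u^2 .
\end{aligned}
$$

For a gluon of colour $B$, the amplitude $K$ is the abelian Compton amplitude times $(t\,t^Bt^A+s\,t^At^B)/(s+t)$. Contracting with the remaining colour matrices gives
$$
X=e^2g^4e_c^2\,T_g\,{\rm Tr}\,[\mathcal C I],\qquad
\mathcal C=-\frac{C_F}{2N}\,\Pi-\frac{s}{4u},\tag{8}
$$
where $\Pi=t^{B'}t^B/C_F$ projects $\bar c\otimes g$ onto the antiquark representation. The Dirac trace is
$$
\begin{aligned}
T_g=-{\rm tr}\Big[&\hat p_3\gamma^\nu\hat p_2\gamma^\alpha\hat p_1
\Big(\frac{\gamma_\beta(\hat p_1+\hat p_2)\gamma_\nu}{s}+\frac{\gamma_\nu(\hat p_1-\hat p_3)\gamma_\beta}{t}\Big)\\
&\times\hat p_4\Big(\frac{\gamma^\beta(\hat p_3-\hat p_1)\gamma_\alpha}{t}+\frac{\gamma_\alpha(\hat p_3-\hat p_2)\gamma^\beta}{u}\Big)\Big]=-16\,t .
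\end{aligned}
$$
Only the $1/(su)$ term contributes to $T_g$. All these factors are real, so the cross section depends only on ${\rm Re}\,I$.

**The second order.** A gluon must now connect $b$ to the rest of the graph. If it ends on a fast line, the soft propagator remains free and $I=0$. It must therefore end on the soft quark.

In position space, the denominators in (3) and (4) represent integrals over
$$y_1=-\tau_1p_1,\qquad y_3=\tau_3p_3,\qquad\tau_i>0 .$$
Since $y_3$ is later than $y_1$, the real and virtual soft quarks are described by the same Wightman function $W(y_3,y_1)$.

The incoming colour of $b$ is traced over. Its generator therefore occupies the same position whether the gluon attaches in the amplitude or in the conjugate amplitude. The two attachments combine into the retarded field of a charge on the half-line $\tau p_2$, $\tau<0$. To first order in the corresponding vertex $V$,
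$$
\delta W=\int d^4x\,\big[S_R(y_3,x)V(x)W(x,y_1)+W(y_3,x)V(x)S_A(x,y_1)\big],\tag{9}
$$
where $S_R$ and $S_A$ are the retarded and advanced quark propagators.

Only sources in the causal past of $y_3$ or $y_1$ enter (9). The points $\tau p_2$ with $\tau>0$ are spacelike to $y_3$ and later than $y_1$. We may thus extend the source to the whole light-like line. Its field is a plane shock wave, which multiplies the quark wave function at transverse distance $r$ by the eikonal factor [14]
$$
S(r)=e^{i\chi(r)},\qquad \chi(r)=\alpha_s\,\Omega\,\Gamma(-\epsilon)\,(\pi\mu^2r^2)^\epsilon .\tag{10}
$$
We have used $\mathbf T_k=-\mathbf T_a$ on the colour-singlet pair.

Write the soft momenta before and after the shock as
$$k=\xi p_1+\eta p_2+\kappa,\qquad k'=\xi'p_3+\eta'p_2+\kappa',$$
with $\kappa$ transverse to $p_1,p_2$ and $\kappa'$ transverse to $p_3,p_2$. The shock conserves $2p_2\cdot k=\xi s=-\xi'u$. It transfers the transverse momentum $\boldsymbol\ell=\xi'\mathbf p_\perp+\boldsymbol\kappa'-\boldsymbol\kappa$. With $\tilde S$ the Fourier transform of $S$,
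$$
\Sigma=\int_0^\infty\frac{d\xi'}{4\pi\xi'}\int\frac{d^2\kappa\,d^2\kappa'}{(2\pi)^4}\,\tilde S(\boldsymbol\ell)\,
\frac{(\hat k-m)\hat p_2(\hat k'-m)}{(2p_2\cdot k)(2p_1\cdot k)(2p_3\cdot k')}.\tag{11}
$$
Inside (6) the numerator reduces to $(\boldsymbol\kappa\cdot\boldsymbol\kappa'+m^2)\hat p_2$, because the part antisymmetric in $\kappa,\kappa'$ integrates to zero. The denominators are
$$2p_1\cdot k=\frac{\boldsymbol\kappa^2+m^2}{\xi},\qquad 2p_3\cdot k'=\frac{\boldsymbol\kappa'^2+m^2}{\xi'} .$$
The transverse integrals give $K_0(mr)/2\pi$ and its gradient. The longitudinal integral is $\int_0^\infty d\xi'J_0(\xi'p_\perp r)=1/(p_\perp r)$. Hence
$$
I=\frac{m}{8\pi^2sp_\perp}\int_0^\infty dx\,\Big[K_0^2(x)+K_1^2(x)-\frac1{x^2}\Big]\,S(x/m).\tag{12}
$$
The subtracted term is the massless integrand, whose integral is scaleless.

The standard Mellin transform of $K_\nu^2$ gives, for $|{\rm Re}\,\lambda|<1$,
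$$
F(\lambda)\equiv\int_0^\infty dx\,x^\lambda\Big[K_0^2+K_1^2-\frac1{x^2}\Big]
=-\frac{\lambda\,2^{\lambda-1}\,\Gamma^4\big(\frac{1+\lambda}2\big)}{(1-\lambda)\,\Gamma(1+\lambda)}.\tag{13}
$$
In particular $F(0)=0$, as (6) requires for a free quark, and $F'(0)=-\pi^2/2$. The $r$-independent part of $\chi$, including its pole, thus drops out. The remainder, $i\chi=-2i\alpha_s\Omega\ln r$, gives
$$
I^{(1)}=i\,\alpha_s\,\Omega\,\frac{m}{8sp_\perp}.\tag{14}
$$

The two-loop term is linear in $m$ and finite, but it is imaginary. It cancels in (5), so there is no linear term at NNLO.

This conclusion also holds for the hadronic component of the photon, and for hadroproduction. There the soft charm line starts on an incoming gluon and the other incoming parton supplies the shock. The result is again (14) times real spin and colour traces.

**The third order.** A real linear term needs a second phase, which only an on-shell intermediate state can supply. We go through the regions of the additional loop.

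A collinear loop describes the splitting of an incoming particle or fragmentation along $p_3$. Its light-front denominators do not vanish. The other two loops are still needed for the soft parton and for the gluon exchange. The causality argument above turns that exchange into a single factor $i\chi$, also when a spectator of the splitting takes part in it. Such terms are imaginary. Since rapidity divergences cancel between collinear and soft regions, the real part of the purely soft region has none.

Hard real emission involves only tree amplitudes and has no phase. A hard-collinear loop along $p_1$ has spacelike kinematics and is real, while one along $p_2$ is scaleless. This leaves three sources: hard virtual corrections, hard-collinear corrections along $p_3$, and the purely soft region. Each has a single scale, so the logarithm is fixed by their poles.

*Hard phases.* The absorptive pole of a massless one-loop $2\to2$ amplitude is [15]
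$$
M^{(1)}\supset\frac{i\alpha_s}{2\epsilon}\,(\mathbf T_1\cdot\mathbf T_2+\mathbf T_3\cdot\mathbf T_4)\,M^{(0)}.\tag{15}
$$
Let $C_i$ be the Casimir of parton $i$. By colour conservation, the bracket equals $2\Omega+\frac12(C_F+C_b-C_h-C_4)$ in the resolved amplitude. In the direct amplitude it equals $\frac12(C_b-C_j-C_4)$. Their difference multiplies $I^{(1)}$ by
$$
\frac{i\alpha_s}{2\epsilon}\,(2\Omega+\rho)\Big(\frac{\mu^2}{p_\perp^2}\Big)^\epsilon,\qquad
\rho=\frac{C_F+C_j-C_h}{2}.\tag{16}
$$
Thus $\rho=N/2$ for quark and antiquark targets, and $\rho=-1/(2N)$ for a gluon target. The process $\gamma g\to gg$ also opens at this order. Its one-loop amplitude is finite and gives no logarithm.

*Hard-collinear phases.* Let $\sigma=2p_3\cdot k'\sim mp_\perp$. A state $f$ moving along $p_3$ enters the spectrum with a weight $w(f)$. This is a smooth function of the momentum fraction of its charm quark, normalized to $w_c=1$ and $w_g=0$. In light-front perturbation theory this sector contributes
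$$
J=\sum_f\langle j|f,{\rm out}\rangle\,w(f)\,\langle f,{\rm out}|hk\rangle,\qquad
\langle f,{\rm out}|n\rangle=\delta_{fn}+\frac{T_{fn}}{M_f^2-M_n^2+i0},
$$
where $T_{fn}$ is the transition amplitude and $M_f$ the invariant mass. At lowest order $J^{(0)}=T_{j,hk}\,(w_h-w_j)/\sigma$. The absorptive part at the next order is
$$
J^{(1)}_{\rm abs}=\frac{i\pi}{\sigma}\sum_f\delta(M_f^2-\sigma)\,T_{jf}\,T_{f,hk}\,[\,w_h-w(f)\,],\tag{17}
$$
where $f$ runs over two-parton states.

Without the square bracket, (17) is the absorptive part of the conjugate splitting amplitude for $j\to hk$. For a small momentum fraction $z$ of $k$, the ratio of the one-loop splitting amplitude to the tree is [16]
$$
\frac{\alpha_s}{2\pi}\Big(\frac{\mu^2}{-\sigma-i0}\Big)^\epsilon
\Big[\frac{C_j-C_h}{\epsilon^2}-\rho\,\frac{z^{-\epsilon}}{\epsilon^2}+O(1/\epsilon)\Big],\tag{18}
$$
with a real bracket. The $z^{-\epsilon}$ term belongs to the soft region. The first term is the hard-collinear one; for $j=c$ it agrees with the radiative jet function of [17]. Its absorptive pole is $i\alpha_s(C_j-C_h)/2\epsilon$.

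This pole comes from the two ends of the two-body phase space, which (17) weights differently:

- At the forward end a gluon is exchanged and $h$ stays fast. This Coulomb pole has the coefficient $\mathbf T_h\cdot\mathbf T_k=C_j-C_h-\rho$. Here $w(f)\to w_h$, so it cancels.
- At the backward end a quark is exchanged, leaving a fast parton $j$ and a soft gluon. This end carries the remaining coefficient $\rho$. Here $w(f)\to w_j$, which reproduces the weight of $J^{(0)}$.

Taking account of the conjugation, the factor multiplying $I^{(1)}$ is
$$
-\frac{i\alpha_s}{2\epsilon}\,\rho\,\Big(\frac{\mu^2}{mp_\perp}\Big)^\epsilon.\tag{19}
$$
Replacing $\sigma$ by $mp_\perp$ changes only the non-logarithmic term.

*Soft phases.* The massive cross section is finite. Counterterms do not contribute to its linear part, since they multiply lower orders, where that part vanishes. The soft pole must therefore cancel (16) and (19), and the soft factor is
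$$
-\frac{i\alpha_s}{2\epsilon}\,2\Omega\,\Big(\frac{\mu^2}{m^2}\Big)^\epsilon.\tag{20}
$$

This can be checked against the iterated shock in (12). The ratio of its second-order term to its first-order term has the pole
$$\frac12\Big(-\frac{i\alpha_s\Omega}{\epsilon}\Big)\frac{F(4\epsilon)}{F(2\epsilon)}=-\frac{i\alpha_s\Omega}{\epsilon}+O(1),$$
which is exactly (20). The terms in $\rho$, obtained separately from hard amplitudes and from splitting amplitudes, cancel in the pole for all three targets.

**The sum.** Adding (16), (19) and (20) gives $-i\alpha_s(2\Omega+\rho/2)\ln(p_\perp/m)$. With (14),
$$
{\rm Re}\,I=\alpha_s^2\;\Omega\Big(2\Omega+\frac\rho2\Big)\,\frac{m}{8sp_\perp}\,\ln\frac{p_\perp}{m}.\tag{21}
$$

It remains to take the colour traces. For a quark target, $\Omega$ has the eigenvalues $(\pm N-1)/2N$ with multiplicities $N(N\pm1)/2$. Hence
$$
{\rm Tr}\,\Omega^3=-\frac{N^2-1}{4N},\qquad {\rm Tr}\,\Omega^4=\frac{(N^2-1)(N^2+3)}{16N^2}.
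$$
For an antiquark the eigenvalues are $-C_F$ and $1/2N$, with multiplicities $1$ and $N^2-1$. Hence
$$
{\rm Tr}\,\Omega^3=-\frac{(N^2-1)(N^2-2)}{8N},\qquad {\rm Tr}\,\Omega^4=\frac{(N^2-1)(N^4-3N^2+3)}{16N^2}.
$$
For a gluon, $\Omega\Pi=-\frac N2\Pi$, ${\rm Tr}\,\Pi=N$, ${\rm Tr}\,\Omega=0$ and ${\rm Tr}\,\Omega^2=N(N^2-1)/2$. Hence
$$
{\rm Tr}\Big[\mathcal C\,\Omega\Big(2\Omega+\frac\rho2\Big)\Big]=-(N^2-1)\Big[\frac{4N^2+1}{32N}+\frac{Ns}{4u}\Big].
$$
Inserting these in (7), (8) and (5), with $e^2g^4=64\pi^3\alpha\alpha_s^2$, yields (1) and (2).

For $N=3$ the gluon coefficient is
$$c_g=e_c^2\Big(\frac{3t}{4u}+\frac{37t}{96s}\Big),$$
which is positive at every angle. At $90^\circ$ the ratio of (1) to the Born cross section, $d\sigma_0/dt=\pi\alpha\alpha_se_c^2(t/u+u/t)/s^2$, is
$$
\frac{d\Delta_g}{d\sigma_0}=\frac{107\pi}{96}\,\alpha_s^3\,\frac{m}{p_\perp}\ln\frac{p_\perp}{m}.\tag{22}
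$$
For $\alpha_s=0.25$, $m=1.5$ GeV and $p_\perp=10$ GeV this is 1.6%, compared with $m^2/p_\perp^2\simeq2.3\%$. The number indicates only the scale of the effect, since the logarithm is not large there.

The $\bar c$ spectrum follows by interchanging $c_q$ and $c_{\bar q}$. In units of $e_ce_q(s^2+u^2)/(st)$, the light-quark densities enter the sum of the $c$ and $\bar c$ spectra as $-\frac54(q+\bar q)$. They enter the difference as $\frac{65}{36}(q-\bar q)$. Valence quarks thus produce a charge asymmetry linear in the mass.

## 3. Conclusion

Through NNLO, the massive and the matched massless cross sections for inclusive charm photoproduction agree up to terms quadratic in the mass. At N³LO they differ at linear order, by the amount given in (1) and (2). Predictions matched at NLO or NNLO therefore omit a mass correction that falls only as $1/p_\perp$, up to logarithms. Damping factors and rescalings that are analytic in $m^2/p_\perp^2$ cannot reproduce it.

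The result also sharpens the observation of [1] that direct and resolved contributions must be taken together. At linear order in the mass even their sum is incomplete, because the two amplitudes interfere. The interference depends jointly on the directions of the photon, the target parton and the observed quark. It is not contained in any charm distribution or fragmentation function.

Our derivation is perturbative and relies on the expansion by regions with the modes listed in Section 2. We have not calculated the non-logarithmic linear term at N³LO, the corresponding coefficient for the hadronic component of the photon, or the higher-order logarithms. These would be needed for a quantitative prediction at moderate $p_\perp$.
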